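\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{crlre}[thm]{Corollary}
\newtheorem{rmrk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clo}{\mathcal{O}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\begin{center}
{\large\bf Quantum automorphism and isometry groups of the Podle\'s spheres}
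\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For $\mu\in(0,1)$ and $0\le c<\infty$, we prove that every action of a compact quantum group on the coordinate algebra of the Podle\'s sphere $S^2_{\mu,c}$ factors through $SO_\mu(3)$. For $c=\infty$ it factors through $SO_\mu(3)\times\IZ_2$. No linearity, volume form or Dirac operator is assumed. We deduce that the spectral triples of D\k{a}browski, D'Andrea, Landi and Wagner have a universal quantum group of orientation preserving isometries, a question left open by Bhowmick and Goswami. We compute it for every $c$; for $c<\infty$ it is a free unitary quantum group $A_u(F)$.
\end{abstract}

\section{Introduction}

Bhowmick and Goswami \cite{BG1} attached to a spectral triple the category ${\bf Q}'(D)$ of compact quantum groups acting on it by orientation preserving isometries. This category need not have a universal object. One does exist in the subcategory ${\bf Q}'_R(D)$ of actions that also preserve a chosen volume form $\tau_R$, and it leads to a quantum isometry group $QISO^+_R(D)$.

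In \cite{BG2} they treated the spectral triples of \cite{DDLW} on the Podle\'s spheres $S^2_{\mu,c}$, $0\le c<\infty$. They proved that $QISO^+_R(D)\cong SO_\mu(3)$ for one natural $R$. The Dirac operator is used there to show that the action is linear in the generators, and the volume form to find the antipode. Three problems are left open in \cite[Subsection 3.4]{BG2}: whether $QISO^+_{R'}(D)$ is a quantum subgroup of $SO_\mu(3)$ for every $R'$, whether ${\bf Q}'(D)$ has a universal object $\widetilde{QISO^+}(D)$, and what that object is.

The aim of this article is to show that neither the volume form nor the Dirac operator is needed. Theorem \ref{main} states that {\it every} coaction of a compact quantum group on the coordinate algebra of $S^2_{\mu,c}$ factors through $SO_\mu(3)$. It also covers the equatorial sphere $c=\infty$, where the antipodal map contributes a factor $\IZ_2$. The same conclusion follows for the isometries of any equivariant spectral triple with finite multiplicities (Theorem \ref{iso}). We then solve the three problems. The first two have positive answers, and for $c<\infty$
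\[
\widetilde{QISO^+}(D)\cong A_u(F),\qquad QISO^+(D)\cong SO_\mu(3),
\]
where $A_u(F)$ is the free unitary quantum group associated with the $2\times2$ matrix that defines $SU_\mu(2)$ (Theorem \ref{exist}).

The closest earlier results known to us, besides \cite{BG2}, are the following. Kr\"ahmer \cite{Kr} studied the ordinary automorphisms of the coordinate algebras. So\l tan \cite{So} showed that $SO_\mu(3)$ is universal among quantum groups acting on $M_2(\IC)$ and preserving a Powers state, and we use his theorem. Bhattacharjee and Goswami \cite{BhG} characterized $U_q(N)$ by its action on an odd quantum sphere, assuming that the action is linear and preserves the Haar inner product. Our use of the space of quadratic relations in Subsection 3.4 is similar to theirs. The commutative counterpart of Theorem \ref{main} is Goswami's theorem that compact connected manifolds have no genuine smooth compact quantum symmetry \cite{G}; our proof does not rely on it.

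The main difficulty is to prove that an arbitrary action is linear. We do this by building a highest weight theory for the unknown quantum group. Its Woronowicz characters grade the sphere by weights. Bessel's inequality, applied at an atom of the invariant state, bounds the multiplicities near the top weight of every subcomodule. A study of Cartan products then shows that the filtration by top weight is the filtration by degree. (For the known $q$-deformed Lie groups, asymptotics of Cartan products are studied in \cite{BGN}.) Quantum groups of Kac type require a separate argument.

\section{Notations and preliminaries}

\subsection{Compact quantum groups and their comodules}

We refer to \cite{W,NT} for the facts in this subsection. As in \cite{BG2}, a compact quantum group (CQG) is identified with its $C^*$-algebra $\clq$. We write $\clq_0$ for the dense Hopf $*$-algebra, $\kappa$ for its antipode, and $h$ for the Haar state, which is faithful on $\clq_0$. A {\it coaction} of $\clq$ on a unital $*$-algebra $\cla$ is a unital $*$-homomorphism $\phi:\cla\to\cla\ot_{\rm alg}\clq_0$ making $\cla$ a right comodule. It is {\it faithful} if its coefficients generate $\clq_0$. We write $\phi(x)=x_{(0)}\ot x_{(1)}$. The map $E=(\id\ot h)\phi$ projects onto the invariant elements.

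Every comodule is a direct sum of finite dimensional irreducible ones, and has an inner product making it unitary. The Woronowicz character $f_1$ defines on every comodule an operator $\rho=(\id\ot f_1)\phi$, which is diagonalizable with positive eigenvalues. It preserves subcomodules, commutes with intertwiners and is multiplicative on tensor products. On a finite dimensional comodule $V$,
\begin{equation}\label{qdim}
\Tr\,\rho=\Tr\,\rho^{-1}=:d(V).
\end{equation}
For a coaction, the $\rho^{it}$ are $*$-automorphisms. If the coaction is faithful and $\rho=\id$, then $h$ is a trace.

Let $V$ be irreducible and unitary, with orthonormal basis $e_j$ such that $\rho e_j=\rho_je_j$, and write $\phi(e_j)=\sum_ie_i\ot v_{ij}$. Then
\begin{equation}\label{orth}
h(v_{ij}v_{kl}^*)=\delta_{ik}\delta_{jl}\,\rho_j/d(V),
\end{equation}
and coefficients of inequivalent irreducible comodules are orthogonal. Let $V'$ be another irreducible unitary comodule, with basis $e'_j$ and eigenvalues $\rho'_j$. Let $P$ be a coisometric intertwiner from $V\ot V'$ onto a comodule $X$. The two weighted partial traces of $P^*P$ are intertwiners, hence scalars. This gives the standard identities
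\begin{equation}\label{frob}
\sum_j\rho'_j\|P(e_i\ot e'_j)\|^2=\frac{d(X)}{d(V)},\qquad
\sum_i\rho_i^{-1}\|P(e_i\ot e'_j)\|^2=\frac{d(X)}{d(V')}.
\end{equation}

\subsection{Orientation preserving isometries}

Let $(\cla,\clh,D)$ be a spectral triple with compact resolvent. For a unitary representation $U$ of a CQG $\clq$ on $\clh$, put $\alpha_U(x)=U(x\ot1)U^*$. The objects of ${\bf Q}'(D)$ are the pairs $(\clq,U)$ such that $U$ commutes with $D$ and $(\id\ot\varphi)\alpha_U(x)\in\cla''$ for all $x\in\cla$ and all states $\varphi$ of $\clq$. Morphisms are CQG morphisms carrying one representation to the other.

A universal object, if there is one, is denoted by $\widetilde{QISO^+}(D)$. Its subalgebra generated by the coefficients of $\alpha_U(\cla)$ is $QISO^+(D)$. Given a positive invertible operator $R$ commuting with $D$, one defines $\widetilde{QISO^+_R}(D)$ and $QISO^+_R(D)$ in the same way, from the objects for which $\alpha_U$ preserves $\tau_R=\Tr(R\,\cdot)$. These always exist \cite{BG1}.

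\subsection{$SU_\mu(2)$ and the Podle\'s spheres}

Fix $\mu\in(0,1)$ and $c\in[0,\infty]$. Put $p(t)=c+t-t^2$ if $c<\infty$, and $p(t)=1-t^2$ if $c=\infty$. From now on $\cla=\clo(S^2_{\mu,c})$ is the unital $*$-algebra with generators $A=A^*$ and $B$, and relations
\[
BA=\mu^2AB,\qquad B^*B=p(A),\qquad BB^*=p(\mu^2A).
\]
Write $B_k=B^k$ and $B_{-k}=B^{*k}$ for $k\ge0$. The monomials $A^iB_k$ form a basis of $\cla$. We give $A^iB_k$ the {\it weight} $k$ and the {\it degree} $i+|k|$. Let $\cla_k=\IC[A]B_k$, and let $\clp_n$ be the space of elements of degree at most $n$. We have $xA=\mu^{2k}Ax$ for $x\in\cla_k$. A product of two monomials is a nonzero multiple of a monomial plus terms of lower degree. Hence $\deg xy=\deg x+\deg y$, and $\cla$ is a domain.

Each nonzero root $\lambda$ of $p$ gives a faithful representation $\pi_\lambda$ on $\ell^2$, with
\[
A\xi_n=\lambda\mu^{2n}\xi_n,\qquad B\xi_n=p(\lambda\mu^{2n})^{1/2}\xi_{n-1}\qquad(n\ge0).
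\]
Every $*$-representation is a direct sum of copies of the $\pi_\lambda$ and a representation with $A=0$ \cite{P1}. So $A$ always has countable spectrum. Moreover, the polar decomposition of $B$ shows that
\begin{equation}\label{equiv}
\text{for fixed $\lambda$, the spectral projections of $A$ at the points $\lambda\mu^{2n}$ are equivalent}
\end{equation}
in the von Neumann algebra generated by the representation. The $*$-characters of $\cla$ are given by $A=0$, $|B|^2=p(0)$. Put $I=A\cla=\cla A$.

The next lemma is essentially known (compare \cite{Kr}).

\begin{lmma}\label{aut}
Every $*$-automorphism $\vartheta$ of $\cla$ has the form $A\mapsto sA$, $B\mapsto gB$ with $|g|=1$ and $s=\pm1$. If $c<\infty$, then $s=1$.
\end{lmma}

\begin{proof}
The algebra $\cla/I$ is commutative. The commutator ideal contains $AB$, hence $Ap(A)$ and $Ap(\mu^2A)$, and it contains $p(A)-p(\mu^2A)$. The greatest common divisor of these three polynomials is $A$. So $I$ is the commutator ideal and $\vartheta(I)=I$. Comparing degrees, $\vartheta(A)=sA$ with $s$ real. Then $\vartheta$ preserves $\cla_1=\{x:xA=\mu^2Ax\}=\IC[A]B$, so $\vartheta(B)=gB$. Finally $|g|^2p(t)=p(st)$ gives the conditions on $g$ and $s$.
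\end{proof}

Let $u$ be the fundamental matrix of $SU_\mu(2)$. It is unitary and satisfies
\[
u=F\bar uF^{-1},\qquad F=\begin{pmatrix}0&-\mu^{1/2}\\ \mu^{-1/2}&0\end{pmatrix},\qquad \bar u=(u_{ij}^*).
\]
The CQG $SO_\mu(3)$ is the even part of $SU_\mu(2)$, generated by the $u_{ij}u_{kl}^*$. It is the universal $C^*$-completion of $\clo(SO_\mu(3))$ \cite{P2}. It has a canonical faithful coaction $\Delta_0$ on $\cla$. Under $\Delta_0$ we have $\clp_n=V_0\oplus\dots\oplus V_n$, with $V_l$ of spin $l$, and the circle subgroup fixes $A$ and rotates $B$ \cite{P1}. Let $Z$ be the matrix of $\Delta_0$ on $V_1$.

For $c<\infty$ put $G_c=SO_\mu(3)$ and $\Delta_c=\Delta_0$. For $c=\infty$, the antipodal automorphism $A\mapsto-A$, $B\mapsto-B$ commutes with $\Delta_0$. We then put $G_\infty=SO_\mu(3)\ot C(\IZ_2)$, and let $\epsilon$ be the nontrivial group-like element of $C(\IZ_2)$. The resulting faithful coaction $\Delta_\infty$ has matrix $\epsilon Z$ on $V_1$.

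Let $A_u(F)$ be the universal $C^*$-algebra generated by the entries of a $2\times2$ matrix $w$ such that $w$ and $F\bar wF^{-1}$ are unitary. We shall use two published results.

\begin{thm}[{So\l tan \cite[Theorem 1.1]{So}}]\label{soltan}
Let $\omega_\mu$ be the Powers state on $M_2(\IC)$ preserved by the action $x\mapsto u(x\ot1)u^*$ of $SO_\mu(3)$. Every action of a CQG $\clq$ on $M_2(\IC)$ that preserves $\omega_\mu$ is obtained from this one by a unique CQG morphism $SO_\mu(3)\to\clq$.
\end{thm}

\begin{thm}[{Banica \cite[Th\'eor\`eme 1]{Ban}}]\label{banica}
Let $z$ be a group-like unitary. The map $w_{ij}\mapsto u_{ij}z$ embeds the dense Hopf $*$-algebra of $A_u(F)$ in the free product $\clo(SU_\mu(2))*\IC[z,z^{-1}]$.
\end{thm}

Banica uses $zu_{ij}$; the two versions differ by conjugation with $z$.

\section{Actions of compact quantum groups on the Podle\'s spheres}

Let $\phi$ be a coaction of a CQG $\clq$ on $\cla$. We shall show that it factors through $\Delta_c$. Replacing $\clq$ by the subalgebra generated by the coefficients, we assume that $\phi$ is faithful.

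\subsection{Weights and ergodicity}

Note first that $E(x^*x)\ne0$ for $x\ne0$. Indeed, if $\phi(x)=\sum x_i\ot q_i$ with $h(q_i^*q_j)=\delta_{ij}$, then $E(x^*x)=\sum x_i^*x_i$.

\begin{lmma}\label{ergodic}
There is $r>0$ such that $\rho=r^k$ on $\cla_k$ for all $k$. If $r\ne1$, then every subcomodule is spanned by weight vectors, and the only invariant elements are the scalars.
\end{lmma}

\begin{proof}
The first assertion follows by applying Lemma \ref{aut} to the $\rho^{it}$. Let $r\ne1$. Subcomodules are $\rho$-invariant, so they are spanned by weight vectors. Invariant elements are fixed by $\rho$, so they lie in $\IC[A]$.

Suppose that $f(A)$ is invariant, with $n=\deg f\ge1$. Left and right multiplication by $f(A)$ are commuting intertwiners $L_f$ and $R_f$. Define a polynomial by
\[
\Xi(X,Y)=\prod_{t':\,f(t')=X}\bigl(Y-f(\mu^2t')\bigr),
\]
counting roots with multiplicity. On $\cla_k$, the operator $\Xi(L_f,R_f)$ is left multiplication by $\Xi(f(A),f(\mu^{2k}A))$. This element is zero for $k=1$. It is nonzero for $k\ne1$, because as $t\to\infty$ with $f(t')=f(t)$ we have
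\[
f(\mu^2t')/f(t)\to\mu^{2n},\qquad f(\mu^{2k}t)/f(t)\to\mu^{2kn}.
\]
So $\cla_1=\ker\Xi(L_f,R_f)$ is a subcomodule. On it $\rho=r\ne1$, which contradicts (\ref{qdim}).
\end{proof}

\subsection{The Kac case}

\begin{ppsn}\label{kac}
If $r=1$, then $\clq_0$ is commutative.
\end{ppsn}

\begin{proof}
Here $h$ is a trace, so $\clq_0$ embeds in a finite von Neumann algebra $M$. By (\ref{equiv}), every $*$-homomorphism $\cla\to M$ kills $A$. In particular,
\begin{equation}\label{kill}
(\eta\ot\id)\phi(A)=0\quad\text{for every $*$-character $\eta$ of $\cla$.}
\end{equation}
We shall find an ideal $J$ which is a subcomodule, with $\bigcap_nJ^n=0$, such that the coefficients of all the comodules $J^n/J^{n+1}$, $n\ge0$, commute. This suffices, since every irreducible subcomodule of $\cla$ embeds in one of these quotients.

\medskip
{\it The case $c=0$.} Let $\mm$ be the kernel of the unique $*$-character. By (\ref{kill}) and the relation $B^*B=A-A^2$, it is a subcomodule. The relations show that $\mm^n$ is spanned by the $A^iB_k$ with $2i+|k|\ge n$. Modulo $\mm^3$ we have $B^*B\equiv A$ and $BB^*\equiv\mu^2A$.

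Write $\phi(B)\equiv B\ot g+B^*\ot b$ modulo $\mm^2$. The coefficient of $A$ in the congruence $\phi(BB^*)\equiv\mu^2\phi(B^*B)$ modulo $\mm^3$ gives
\[
\mu^2gg^*+bb^*=\mu^2g^*g+\mu^4b^*b.
\]
Applying the trace $h$, we get $b=0$. So $g$ is group-like. Each $\mm^n/\mm^{n+1}$ is a quotient of $(\mm/\mm^2)^{\ot n}$, so its coefficients lie in $\IC[g,g^{-1}]$. Take $J=\mm$.

\medskip
{\it The case $c>0$.} Now $\clc=\cla/I$ is the algebra $\IC[\zeta,\zeta^{-1}]$, where $\zeta$ is the class of $p(0)^{-1/2}B$. The $*$-characters separate $\clc$, so $I$ is a subcomodule by (\ref{kill}). Let $\Phi$ be the induced coaction on $\clc$, and let $\theta$ be the automorphism $\zeta\mapsto\mu^2\zeta$. Then $I^n/I^{n+1}=A^n\clc$, with $xA=A\theta(x)$ for $x\in\clc$.

Write $\phi(A)\equiv Af$ modulo $I^2$, with $f\in\clc\ot\clq_0$. Since
\[
I\ot\clq_0=\phi(I)(1\ot\clq_0)=(1\ot\clq_0)\phi(I),
\]
the element $A\ot1$ is both a left and a right multiple of $\phi(A)$. So $f$ is invertible. Letting $\theta$ act on the first leg, we obtain from $xA=A\theta(x)$ that
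\begin{equation}\label{conj}
\theta(\Phi(x))=f\,\Phi(\theta x)\,f^{-1}\qquad(x\in\clc).
\end{equation}
The map $\id\ot h$ is tracial on $\clc\ot\clq_0$, so (\ref{conj}) gives $\theta E=E\theta$ on $\clc$. Hence $E(\zeta^k)\in\IC\zeta^k$. The constant term functional $\ell$ therefore satisfies $\ell E=\ell$, and is invariant.

We need a second invariant bilinear form. Each $\pi_\lambda(I)$ consists of trace class operators, so $\psi(x,y)=\Tr\,\pi_\lambda(xy-yx)$ is a bilinear form on $\clc$. For $k>0$ write $B^{*k}B^k=p_k(A)$. Then $B^kB^{*k}=p_k(\mu^{2k}A)$, and $p_k(\lambda\mu^{2n})=0$ for $0\le n<k$. A telescoping sum gives $\Tr\,\pi_\lambda[B^{*k},B^k]=-k\,p(0)^k$. Thus, independently of $\lambda$,
\[
\psi(x,y)=-\ell(x\,Ny),\qquad N=\zeta\frac{d}{d\zeta}.
\]

Fix one root $\lambda_0$ and consider the representation $(\pi_{\lambda_0}\ot\id)\phi$ of $\cla$ in $\clb(\ell^2)\,\bar\ot\,M$. It sends $I$ to elements of trace class for $\Tr\ot h$, and it does not kill $A$. By (\ref{equiv}), the functional $\Tr\ot h$ restricts on $I$ to $\sum_\lambda t_\lambda\Tr\,\pi_\lambda$, where the $t_\lambda\ge0$ are finite and not all zero. Evaluate this on $xy-yx$. Since $h$ is a trace, we find
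\[
\psi(x_{(0)},y_{(0)})\,h(x_{(1)}y_{(1)})=\Bigl(\sum_\lambda t_\lambda\Bigr)\psi(x,y).
\]
The left side is an invariant form, so $\psi$ is invariant.

A bilinear form $\beta$ is invariant exactly when $\beta(x,y_{(0)})y_{(1)}=\beta(x_{(0)},y)\kappa(x_{(1)})$. Apply this to $\ell(xy)$, which is nondegenerate, and to $\ell(x\,Ny)$. It follows that $N$ is an intertwiner. So $\Phi(\zeta)=\zeta\ot g$ with $g$ group-like, and by (\ref{conj}) $g$ commutes with $f$.

It remains to see that $f$ does not depend on $\zeta$. The element $E(A^2)\in I$ is invariant and nonzero. So some $I^n/I^{n+1}$ with $n\ge1$ contains a nonzero invariant element $A^nm(\zeta)$. Invariance means that
\[
f^{(n)}\,m(\zeta g)=m(\zeta),\qquad f^{(n)}=\theta^{n-1}(f)\cdots\theta(f)f.
\]
The highest and lowest coefficients of $m(\zeta g)$ are invertible. Comparing degrees in $\zeta$, we see that $f^{(n)}$ is a power of $g$. Then $\theta^n(f)f^{(n)}=\theta(f^{(n)})f=ff^{(n)}$, so $\theta^n(f)=f$ and $f$ is constant. Thus $f$ and $g$ are commuting group-like elements, and $A^i\zeta^k\in I^i/I^{i+1}$ has the single coefficient $f^ig^k$. Take $J=I$.
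\end{proof}

\subsection{Linearity of the action}

We now assume $r\ne1$. By Lemma \ref{ergodic}, $E(x)=\omega(x)1$ for a faithful invariant state $\omega$. Since $\omega\rho=\omega$, this state vanishes on $\cla_k$ for $k\ne0$. We equip $\cla$ with the inner product
\[
\langle x,y\rangle=\omega(\rho^{-1}(y)\,x^*),
\]
for which the weight spaces are orthogonal.

This inner product makes $\cla$ a unitary comodule. To see this, let $(e_j)$ and $(e'_j)$ be bases of irreducible subcomodules that transform by the same matrix $v$, as in (\ref{orth}). Applying $\omega\ot h$ to $\phi(e_je_l'^*)$ shows that $\langle e'_l,e_j\rangle$ is a constant times $\delta_{jl}$. In the same way, inequivalent irreducible subcomodules are orthogonal.

If $(e_i)$ is an orthonormal basis of a finite dimensional subcomodule $V$, then $\sum e_ie_i^*$ is invariant, hence scalar. Applying $\omega$, we obtain
\begin{equation}\label{chris}
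\sum_ie_ie_i^*=d(V)\,1.
\end{equation}

For the rest of this subsection we take $r>1$. If $r<1$, the same arguments apply after exchanging $B$ with $B^*$, reversing the sign of the weights, and replacing $r$ by $r^{-1}$.

\begin{lmma}\label{bessel}
There is a constant $K$ such that $d(V)\le Kr^m$ for every $m$ and every finite dimensional subcomodule $V$ whose weights are all at most $m$.
\end{lmma}

\begin{proof}
For any $*$-character $\eta$ we have $\omega=h\circ(\eta\ot\id)\phi$. So on $\IC[A]$ the state $\omega$ is given by a probability measure on the spectrum of $A$ in a representation. This spectrum is countable, so the measure has an atom $t_0$, of mass $\omega_0>0$.

Choose an orthonormal basis of $V$ consisting of weight vectors. Write those of weight $k$ as $e_i=g_i(A)B_k$, and let $B_kB_k^*=q_k(A)$. The functions $g_i\sqrt{q_k}$ are orthogonal in $L^2$ of the measure, with squared norm $r^k$. Bessel's inequality for the indicator function of $\{t_0\}$ gives
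\[
\sum_i|g_i(t_0)|^2q_k(t_0)\le r^k/\omega_0.
\]
Now evaluate the polynomial identity (\ref{chris}) at $t_0$. This yields $d(V)\le\omega_0^{-1}\sum_{k\le m}r^k$.
\end{proof}

Let $\clf_m$ be the sum of all subcomodules whose weights are at most $m$, and let $T_m=\clf_m\cap\cla_m$. Then $\clf_m\clf_n\subseteq\clf_{m+n}$ and $\bigcup\clf_m=\cla$. By (\ref{qdim}), $\clf_m=0$ for $m<0$. For $x\ne0$ put $\delta(x)=\min\{m:x\in\clf_m\}$.

\begin{lmma}\label{top}
The space $\clf_m$ is finite dimensional and $d(\clf_m)\le Kr^m$. Moreover $\clf_m^*=\clf_m$, $\dim T_m\le1$ and $\clf_0=\IC1$.
\end{lmma}

\begin{proof}
The first assertion follows from Lemma \ref{bessel}, because $\dim V\le d(V)$.

If $0\ne x\in\clf_m$ has weight $-k$, then $0\ne x^N\in\clf_{mN}$. By (\ref{qdim}), $r^{kN}\le d(\clf_{mN})\le Kr^{mN}$ for all $N$, so $k\le m$. Hence $\clf_m^*\subseteq\clf_m$, and $\clf_0=T_0$.

We have $\dim T_m\le K$ for all $m$. If $\dim T_m\ge2$, then $T_m$ contains elements $x,y$ of different degrees. The $N+1$ elements $x^iy^{N-i}$ of $T_{mN}$ then have different degrees, which is impossible for $N>K$.
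\end{proof}

Let $\Sigma$ be the semigroup $\{m:T_m\ne0\}$, and let $W_m=\clf_m\ominus\clf_{m-1}$. Every irreducible summand of $W_m$ contains a vector of weight $m$. So $W_m=0$ for $m\notin\Sigma$. For $m\in\Sigma$, the comodule $W_m$ is irreducible and contains $T_m$, and $d_m=d(W_m)$ satisfies $r^m\le d_m\le Kr^m$. A vector of weight $m-j$ in $\clf_m$ is said to have {\it depth} $j$. For $x\in\clf_m$, let $[x]_m$ be its orthogonal projection onto $W_m$.

For $m,n\in\Sigma$, the Cartan product
\[
W_m\ot W_n\to W_{m+n},\qquad [x]_m\ot[y]_n\mapsto[xy]_{m+n},
\]
is a nonzero intertwiner. By Schur's lemma it is a positive multiple of a coisometry, which we denote by $P$. This coisometry preserves weights, so it is isometric on $T_m\ot T_n$.

\begin{lmma}\label{regular}
If $0\ne b\in T_n$, then $\delta(xb)=\delta(x)+n$ for all $x\ne0$.
\end{lmma}

\begin{proof}
Let $k=\delta(x)$, and let $x'$ be the unit vector in the direction of $[x]_k$. Let $X_j(l)$ be the space of vectors of depth $j$ in $\clf_{ln}$. Left multiplication by $b$ embeds $X_j(l)$ in $X_j(l+1)$, and $\sum_jr^{-j}\dim X_j(l)\le K$. So $\dim X_j(l)$ increases to a finite limit $n_j$, with $\sum_jn_jr^{-j}\le K$.

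Choose $J$ such that $\sum_{j>J}n_jr^{-j}<r^k/d_k$. Then choose $l$ such that $X_j(l+1)=bX_j(l)$ for all $j\le J$, and put $m=(l+1)n$. Let $(e_i)$ be an orthonormal basis of $W_m$ with depths $j_i$. By (\ref{frob}),
\[
\sum_ir^{-j_i}\|P(x'\ot e_i)\|^2=r^{-m}d_{k+m}/d_k\ge r^k/d_k.
\]
The terms with $j_i>J$ contribute less than $r^k/d_k$. So $P(x'\ot e_i)\ne0$ for some $e_i$ of depth at most $J$. Writing $e_i=by$ with $y\in\clf_{ln}$, we get
\[
k+(l+1)n=\delta(xby)\le\delta(xb)+ln.
\]
Thus $\delta(xb)\ge k+n$. The opposite inequality is clear.
\end{proof}

\begin{lmma}\label{degree}
We have $T_n=\IC B^n$ for $n\in\Sigma$, and $\clf_m\subseteq\clp_m$ for all $m$.
\end{lmma}

\begin{proof}
By subadditivity, the limit $\sigma=\lim\delta(A^N)/N$ exists. For nonconstant $f\in\IC[A]$ we claim that
\begin{equation}\label{slope}
\sigma\deg f\le\delta(f)\le\sigma\deg f+o(\deg f).
\end{equation}
The upper bound holds because $\delta(f)\le\max_{i\le\deg f}\delta(A^i)$. For the lower bound, write $A^N=\sum_{i\le N/\deg f}g_if^i$ with $\deg g_i<\deg f$. Then $\delta(A^N)\le N\delta(f)/\deg f+O(1)$, and we let $N\to\infty$.

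Let $0<n\in\Sigma$ and $0\ne b\in T_n$. Write $\deg b=n+e$, so that $e\ge0$. The polynomial $b^*b$ has degree $2n+2e$ and lies in $\clf_{2n}$. Hence $\sigma(2n+2e)\le2n$.

On the other hand, the polynomial $B^{*nl}b^l$ has degree $l(2n+e)$. By Lemmas \ref{regular} and \ref{top},
\[
\delta(B^{*nl}b^l)=\delta(B^{nl})+nl\ge2nl.
\]
Letting $l\to\infty$ in (\ref{slope}) gives $2n\le\sigma(2n+e)$. The two inequalities force $e=0$ and $\sigma=1$. So $b\in\IC B^n$. Finally, for any weight vector $x$ we have $2\deg x=\deg x^*x\le\delta(x^*x)\le2\delta(x)$.
\end{proof}

\begin{lmma}\label{one}
$\delta(B)=1$.
\end{lmma}

\begin{proof}
Let $k=\delta(B)\in\Sigma$ and suppose that $j=k-1$ is positive. Below, $m$ runs through the positive multiples of $k$. Put
\[
\chi_m(t)=\sum_{i\ge0}\dim(W_m\cap\cla_{m-i})\,t^i,\qquad s=1/r,
\]
so that $d_m=r^m\chi_m(s)$. By Lemma \ref{regular}, the map $y\mapsto[yB^k]_{m+k}$ embeds $W_m$ in $W_{m+k}$, preserving depth. Hence $\chi_m(s)$ and $\chi_m(s^2)$ increase with $m$, and converge to limits in $[1,K]$.

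By Lemmas \ref{regular} and \ref{degree}, $\delta(B^{m-j})=\delta(B\cdot B^{m-k})=m$. Choose an orthonormal basis $(e_i)$ of $W_m$, with depths $j_i$, such that $e_0$ is proportional to $B^m$ and $e_1$ to $[B^{m-j}]_m$. Put $x_{il}=\|P(e_i\ot e_l)\|^2$. Powers of $B$ commute, so
\begin{equation}\label{sym}
x_{01}=x_{10}.
\end{equation}
For every $i$, (\ref{frob}) gives
\begin{equation}\label{row}
\sum_ls^{j_l}x_{il}=\chi_{2m}(s)/\chi_m(s).
\end{equation}
The right side tends to $1$ as $m\to\infty$. Taking $i=0$ and using $x_{00}=1$, we see that $x_{01}\to0$.

Since $P$ is a weight preserving coisometry, $\sum_{i,l}s^{2j_i+2j_l}x_{il}=\chi_{2m}(s^2)$. Together with (\ref{row}), this gives
\[
\sum_{i,l}s^{2j_i}\bigl(s^{j_l}-s^{2j_l}\bigr)x_{il}=\chi_m(s^2)\frac{\chi_{2m}(s)}{\chi_m(s)}-\chi_{2m}(s^2)\longrightarrow0.
\]
All terms on the left are nonnegative. For $l\ne0$ we have $j_l\ge1$, so $s^{j_l}-s^{2j_l}\ge(1-s)s^{j_l}$. Keeping only the terms with $i=1$, we obtain $\sum_{l\ne0}s^{j_l}x_{1l}\to0$. Now (\ref{row}) with $i=1$ shows that $x_{10}\to1$. This contradicts (\ref{sym}).
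\end{proof}

\begin{ppsn}\label{linear}
If $r\ne1$, each $\clp_m$ is a subcomodule, and $W_m=\clp_m\ominus\clp_{m-1}$ is irreducible.
\end{ppsn}

\begin{proof}
By Lemmas \ref{top}, \ref{degree} and \ref{one}, we have $B,B^*\in W_1\subseteq\clp_1$. If $B$ and $B^*$ spanned $W_1$, then by (\ref{chris}) a combination of $BB^*$ and $B^*B$ with positive coefficients would be constant. This is impossible, since in both of them the coefficient of $A^2$ is negative. So $\clf_1=\clp_1$, and $\clp_m=\clp_1^m\subseteq\clf_m\subseteq\clp_m$.
\end{proof}

\subsection{Identification of $SO_\mu(3)$ as the quantum automorphism group}

We keep the assumption $r\ne1$, without supposing $r>1$, and use the original weights. Put $W=W_1$ and $a=\omega(A)$. Let $e_1,e_0,e_{-1}$ be the orthonormal basis of $W$ obtained by normalizing $B$, $A-a$, $B^*$.

\begin{lmma}\label{param}
We have $r=\mu^{-2}$. Also $a=(1+\mu^2)^{-1}$ if $c<\infty$, and $a=0$ if $c=\infty$. The subspace $W$, and its inner product up to a scalar, do not depend on $\phi$.
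\end{lmma}

\begin{proof}
Consider $P:W\ot W\to W_2$, and put $x_{ij}=\|P(e_i\ot e_j)\|^2$ and $\nu=\mu^4$. All weight spaces of $W_2\cong\clp_2/\clp_1$ are one dimensional, so $x_{11}=1$ and $x_{10}+x_{01}=1$. Modulo $\clp_1$ we have $e_1e_0\equiv\mu^2e_0e_1$ and $e_1e_{-1}\equiv\mu^4e_{-1}e_1$. Hence $x_{10}=\nu x_{01}$ and $x_{1,-1}=\nu^2y$, where $y=x_{-1,1}$. The two identities (\ref{frob}), taken at $e_1$, become
\[
r+\frac{\nu}{1+\nu}+\frac{\nu^2y}{r}\;=\;\frac{r^2+r+1+r^{-1}+r^{-2}}{r+1+r^{-1}}\;=\;\frac1r+\frac1{1+\nu}+ry.
\]
Eliminating $y$ and clearing denominators gives
\[
(r^2\nu-1)\bigl((1+r)\nu^2+r\nu+r(1+r)\bigr)=0.
\]
So $r=\mu^{-2}$.

The form $\omega(x^*x')$ is also an invariant inner product on the irreducible comodule $W$. It agrees with $\langle x,x'\rangle$ at $e_0$, hence on all of $W$. Therefore $\|B^*\|^2=\omega(BB^*)=r\|B\|^2$. By (\ref{chris}), the element
\[
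BB^*+\mu^2B^*B+\frac{\|B\|^2}{\|A-a\|^2}(A-a)^2
\]
is constant. Its coefficient of $A^2$ gives $\|B\|^2/\|A-a\|^2=\mu^2(1+\mu^2)$. Its coefficient of $A$ then gives the value of $a$.
\end{proof}

Lemma \ref{param} applies to $\Delta_0$ as well as to $\phi$. So $W=V_1$, and both coactions are unitary for the same inner product on $W$. Both fix the vector
\[
\Omega=\sum_ie_i\ot e_i^*=\sum_{k,l}\Omega_{kl}\,e_k\ot e_l.
\]
Both preserve the kernel of the multiplication map $W\ot W\to\clp_2/\clp_1$. Hence both preserve the orthogonal complement $W'$ of $\Omega$ in this kernel. For $SO_\mu(3)$, the space $W'$ is the spin one summand of $W\ot W$. Fix an $SO_\mu(3)$-equivariant isometry $Y:W\to W\ot W$ with range $W'$.

\begin{lmma}\label{tannaka}
Let $v$ be a unitary representation of $\clq$ on $W$ that is compatible with the involution of $W$. If $v$ fixes $\Omega$ and has $Y$ as an intertwiner, then there is a CQG morphism $SO_\mu(3)\to\clq$ sending $Z$ to $v$.
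\end{lmma}

\begin{proof}
Under $SO_\mu(3)$, the subspace $\ker\omega_\mu$ of $M_2(\IC)$ has spin one. Identify it equivariantly with $W$. By Schur's lemma, the identification can be rescaled to preserve the involutions. The product $W\ot W\to\IC1\oplus W$ of $M_2(\IC)$ is $SO_\mu(3)$-equivariant, so its two components are multiples of $\Omega^*$ and $Y^*$. These are intertwiners for $v$. Thus $1\oplus v$ defines an action of $\clq$ on $M_2(\IC)$ preserving $\omega_\mu$, and Theorem \ref{soltan} applies.
\end{proof}

\begin{thm}\label{main}
Let $0<\mu<1$ and $0\le c\le\infty$. For every coaction $\phi$ of a CQG $\clq$ on $\clo(S^2_{\mu,c})$, there is a unique CQG morphism $\Theta:G_c\to\clq$ such that $\phi=(\id\ot\Theta)\Delta_c$. Here $G_c=SO_\mu(3)$ for $c<\infty$, and $G_\infty=SO_\mu(3)\ot C(\IZ_2)$.
\end{thm}

\begin{proof}
Uniqueness holds because $\Delta_c$ is faithful.

Suppose first that $r=1$. By Proposition \ref{kac}, $\phi$ is the action of an ordinary compact group. By Lemma \ref{aut}, this group acts by rotations of $B$, possibly composed with the antipodal map when $c=\infty$. These automorphisms form a subgroup of $G_c$, which gives $\Theta$.

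Now let $r\ne1$, and let $v$ be the matrix of $\phi$ on $W$. The space $W'$ contains
\[
y_1=B\ot(A-a)-\mu^2(A-a)\ot B,
\]
whose image under multiplication is $-a(1-\mu^2)B$.

If $c<\infty$, this image is nonzero. By $SO_\mu(3)$-equivariance, multiplication is then an isomorphism $W'\to W$, and its inverse is a multiple of $Y$. Multiplication is also an intertwiner for $\phi$. So Lemma \ref{tannaka} applies to $v$ and gives $\Theta$.

Let $c=\infty$. Then $a=0$, and $W'$ is the kernel of the multiplication map $W\ot W\to\cla$. Its vectors of weight zero are the multiples of
\[
y_0=B\ot B^*-B^*\ot B-(1-\mu^4)A\ot A.
\]
We claim that $L=(W'\ot W)\cap(W\ot W')$ is a line. A vector of weight one in $W'\ot W$ has the form $\alpha\,y_1\ot A+\beta\,y_0\ot B$. If it lies in $W\ot W'$, then $\beta=0$ because $B\ot B\notin W'$, and next $\alpha=0$ because $A\ot A\notin W'$. So $L$ has no vector of weight one, and $SO_\mu(3)$ acts trivially on it. The $SO_\mu(3)$-fixed vectors of $W^{\ot3}$ form a line, which contains both $(Y\ot1)\Omega$ and $(1\ot Y)\Omega$. This proves the claim.

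The line $L$ is a subcomodule for $\phi$, so it has a group-like coefficient $\epsilon'$. It is stable under the involution $x\ot x'\ot x''\mapsto x''^*\ot x'^*\ot x^*$. Hence $\epsilon'^*=\epsilon'$ and $\epsilon'^2=1$. Let $v'$ be the matrix of $\phi$ on $W'$ in the basis $Ye_i$. The coaction on $\Omega$, $(Y\ot1)\Omega$ and $(1\ot Y)\Omega$ gives
\[
v\,\Omega\,v^T=\Omega,\qquad v'\,\Omega\,v^T=\epsilon'\Omega,\qquad v\,\Omega\,v'^T=\epsilon'\Omega.
\]
The matrices $v$ and $\Omega$ are invertible, so $v'=\epsilon'v=v\epsilon'$. Thus $\epsilon'$ commutes with the entries of $v$, and $\epsilon'v$ satisfies the hypotheses of Lemma \ref{tannaka}. We define $\Theta$ by $Z\mapsto\epsilon'v$ and $\epsilon\mapsto\epsilon'$.
\end{proof}

\begin{rmrk}\rm
It is essential that the action preserve the coordinate algebra. The $C^*$-completion of $\cla$ contains the compact operators as an ideal, hence a corner $M_n(\IC)$ with unit $e$. Given any $n$-dimensional unitary representation $v$ of a CQG, conjugation by $v+(1-e)\ot1$ is a $C^*$-action whose coefficients include the entries of $v$. So every compact matrix quantum group acts faithfully on the $C^*$-algebra.
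\end{rmrk}

\section{Spectral triples on the Podle\'s spheres and their quantum isometry groups}

\subsection{Isometries of an equivariant spectral triple}

Let $(\cla,\clh,D)$ be a spectral triple with compact resolvent. Suppose that $\clh$ carries a unitary representation $U_0$ of $SU_\mu(2)$ such that $U_0$ commutes with $D$, $\alpha_{U_0}=\Delta_0$ on $\cla$, and every spin has finite multiplicity. We call such a triple {\it equivariant with finite multiplicities}.

Let $\clw^{\le l}$ be the sum of the isotypical subspaces of spin at most $l$, and let $\clw=\bigcup_l\clw^{\le l}$. Then $\clw$ is the linear span of the eigenvectors of $D$, and $\cla\clw\subseteq\clw$. The first half of the next proof adapts the idea of \cite[Subsection 3.2]{BG2}.

\begin{thm}\label{iso}
Let the triple be equivariant with finite multiplicities. For every object $(\clq,U)$ of ${\bf Q}'(D)$ there is a unique CQG morphism $\Theta:G_c\to\clq$ such that $\alpha_U=(\id\ot\Theta)\Delta_c$ on $\cla$.
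\end{thm}

\begin{proof}
The map $(\id\ot h)\alpha_{U_0}$ is normal and faithful, and it sends $\cla$ into the scalars. So it defines a faithful normal state $\tilde h$ on $\cla''$. Fix an irreducible $U_0$-invariant subspace $\clh_0$, of spin $l_0$. If the compression of $T\in\cla''$ to $\clh_0$ vanishes, then $\tilde h(T)=0$.

Suppose that $T\in\cla''$ and $T\clh_0\subseteq\clw^{\le l}$. For $x\in V_j$ with $j>l+l_0$, the space $x\clh_0$ is orthogonal to $\clw^{\le l}$, so $\tilde h(x^*T)=0$. The spaces $V_j$ are mutually orthogonal and span a dense subspace of $L^2(\cla'',\tilde h)$. Hence $T\in\cla$ and $\deg T\le l+l_0$.

Now let $x\in\cla$. The representation $U$ preserves every eigenspace of $D$. So there is an $l$ such that all slices $(\id\ot\varphi)\alpha_U(x)$ map $\clh_0$ into $\clw^{\le l}$. They therefore lie in a single space $\clp_n$. Choose a basis $x_i$ of $\clp_n$, and dual functionals $\ell_i$ that are finite sums of functionals $\langle\xi,\cdot\,\xi'\rangle$ with $\xi,\xi'\in\clw$. Then
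\[
\alpha_U(x)=\sum_ix_i\ot q_i,\qquad q_i=(\ell_i\ot\id)\alpha_U(x).
\]
Each $q_i$ belongs to $\clq_0$ and has counit $\ell_i(x)$. Since $U$ is a representation, $\alpha_U$ is a coaction on $\cla$. Apply Theorem \ref{main}.
\end{proof}

\begin{crlre}\label{allR}
For such a triple and every $R$, the CQG $QISO^+_R(D)$ is a quantum subgroup of $G_c$. If $c<\infty$ and $\alpha_{U_0}$ preserves $\tau_R$, then $QISO^+_R(D)\cong SO_\mu(3)$.
\end{crlre}

\begin{proof}
Apply Theorem \ref{iso} to $\widetilde{QISO^+_R}(D)$. The range of $\Theta$ is $QISO^+_R(D)$. Under the extra hypothesis, universality gives a morphism to $SU_\mu(2)$ whose composite with $\Theta$ is the inclusion of $SO_\mu(3)$. So $\Theta$ is injective.
\end{proof}

This contains the main theorem of \cite{BG2} and answers the first of the three problems.

\subsection{Description of the spinor triples}

We now specialize to the spinor representation of \cite{DDLW}; its parameter is $t\in[0,1]$, with $c=t^{-1}-t$. The Hilbert space $\clh$ has an orthonormal basis $v^l_{m,\pm}$, where $l=\frac12,\frac32,\dots$ and $m=-l,\dots,l$. For fixed $l$ and sign, these vectors are the standard basis of the spin $l$ representation. We have $\clw=M_+\oplus M_-$, where $M_\pm$ is the span of the $v^l_{m,\pm}$. The $M_\pm$ are projective $\cla$-modules (\cite[Proposition 6.4]{SW}, see \cite[Section 4]{DDLW}), so they are torsion free. Let $\gamma$ be the grading, equal to $\pm1$ on $M_\pm$.

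We allow every Dirac operator of the form
\begin{equation}\label{dirac}
Dv^l_{m,\pm}=D_l\,v^l_{m,\mp},\qquad D_l\in\mathbb{R},\quad|D_l|\to\infty.
\end{equation}
The operators considered in \cite{BG2} have $D_l=c_1l+c_2$ with $c_1\ne0$. For $c=0$, the operator of \cite{DS} is also of this form.

We need two facts from the explicit formulas in \cite[Proposition 4.1]{DDLW}. There, the coefficients of the generators that change $l$ are multiples of numbers $\alpha_{\pm1/2}(\cdot)$, and those that preserve $l$ are multiples of numbers $\beta_{\pm1/2}(\cdot)$.

First, $\beta_{1/2}(\frac12)\ne\beta_{-1/2}(\frac12)$. So $A$ has different expectation values in $v^{1/2}_{1/2,+}$ and $v^{1/2}_{1/2,-}$.

Second, for $c=\infty$ we have $\alpha_{1/2}=\alpha_{-1/2}$ and $\beta_{1/2}=-\beta_{-1/2}$. In this case the self-adjoint unitary
\[
Sv^l_{m,\pm}=(-1)^{l-1/2}\,v^l_{m,\mp}
\]
implements the antipodal automorphism. It commutes with $D$ and $U_0$, and anticommutes with $\gamma$.

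\begin{lmma}\label{irred}
The algebra $\cln$ of bounded operators commuting with $\cla$ and $D$ is $\IC1$.
\end{lmma}

\begin{proof}
The von Neumann algebra $\cln$ preserves $\clw$ and is graded by conjugation with $\gamma$.

Neither $M_+$ nor $M_-$ is a direct sum of two nonzero submodules. Otherwise, take nonzero vectors $\xi,\xi'\in\clw^{\le l}$ in the two summands. Then $\clp_n\xi\oplus\clp_n\xi'$ has dimension $2(n+1)^2$. But it lies in $M_\pm\cap\clw^{\le l+n}$, which has dimension $n^2+O(n)$.

So an even projection in $\cln$ equals $0$ or $1$ on each of $M_\pm$. The two values agree because the projection commutes with $D$. Hence the even part of $\cln$ is $\IC1$, and the odd part is either zero or spanned by one unitary $T$.

In the latter case, $T\ot1$ commutes with $U_0(\cla\ot1)U_0^*$. So the slices of $U_0^*(T\ot1)U_0$ are odd elements of $\cln$, and $U_0^*(T\ot1)U_0=T\ot g$ with $g$ group-like. The only group-like element of $SU_\mu(2)$ is $1$, so $T$ commutes with $U_0$. Then $T$ maps $v^{1/2}_{1/2,+}$ to a multiple of $v^{1/2}_{1/2,-}$. Since $T$ commutes with $A$, this contradicts the first fact above.
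\end{proof}

\subsection{Existence and computation of $\widetilde{QISO^+}(D)$}

Identify $w$ with $uz$, as in Theorem \ref{banica}. The even and odd parts of $\clo(SU_\mu(2))$ are spanned by the alternating words $u_{ij}u_{kl}^*u_{i'j'}\cdots$ of even and odd length respectively. An even word $x$ equals the same word in $w$. For an odd word $x$, the same word in $w$ equals $xz$. In particular $\clo(SO_\mu(3))\subseteq A_u(F)$.

All coefficients of $U_0$ are odd. So
\[
U_1=U_0(1\ot z)
\]
is a unitary representation of $A_u(F)$ on $\clh$. It commutes with $D$ and $\gamma$, and $\alpha_{U_1}=\Delta_0$ on $\cla$. Free circle factors already occur in examples of \cite{BG1}.

For $c<\infty$ put $\clb_c=A_u(F)$ and $\widetilde U=U_1$. For $c=\infty$, let $\clb_\infty$ be the quotient of the free product $A_u(F)*C(\IZ_2)$ by the relations
\[
\epsilon\,w_{ij}w_{kl}^*=w_{ij}w_{kl}^*\,\epsilon.
\]
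These say that the group-like element $\epsilon$ commutes with the Hopf subalgebra $\clo(SO_\mu(3))$. So the coproduct descends, and $\clb_\infty$ is a CQG with fundamental representation $w\oplus\epsilon$. For a self-adjoint unitary $e$ put
\[
\cls(e)=\tfrac12(1+S)\ot1+\tfrac12(1-S)\ot e,
\]
and let $\widetilde U=\cls(\epsilon)U_1$. On the two eigenspaces of $S$ this equals $U_1$ and $\epsilon U_1$, so it is a representation.

For every $c$, the representation $\widetilde U$ commutes with $D$ and implements $\Delta_c$. Thus $(\clb_c,\widetilde U)$ is an object of ${\bf Q}'(D)$.

\begin{thm}\label{exist}
Let $0<\mu<1$ and $0\le c\le\infty$, and let $D$ be as in {\rm(\ref{dirac})}. Then $(\clb_c,\widetilde U)$ is a universal object of ${\bf Q}'(D)$. Consequently
\[
\begin{array}{lll}
\widetilde{QISO^+}(D)\cong A_u(F),\quad&QISO^+(D)\cong SO_\mu(3)&\quad\text{if }c<\infty,\\[2pt]
\widetilde{QISO^+}(D)\cong\clb_\infty,&QISO^+(D)\cong SO_\mu(3)\ot C(\IZ_2)&\quad\text{if }c=\infty.
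\end{array}
\]
Among the objects whose representation also commutes with $\gamma$, the pair $(A_u(F),U_1)$ is universal for every $c$.
\end{thm}

\begin{proof}
Let $(\clq,U)$ be an object, and let $\Theta$ be as in Theorem \ref{iso}. Denote by $\Theta_0$ the restriction of $\Theta$ to $SO_\mu(3)$. Put $U'=U$ if $c<\infty$. If $c=\infty$, put $U'=\cls(\epsilon')U$, where $\epsilon'=\Theta(\epsilon)$. In both cases $U'$ is a unitary commuting with $D$, and
\begin{equation}\label{impl}
U'(x\ot1)U'^*=(\id\ot\Theta_0)\Delta_0(x)\qquad(x\in\cla).
\end{equation}

Represent $\clq$ faithfully on a Hilbert space $\clk$. Induce $\Theta_0$ from $SO_\mu(3)$ to $SU_\mu(2)$, using the conditional expectation onto the even part. This gives a representation $\widehat\Theta$ of $SU_\mu(2)$ on a space $\clk\oplus\clk'$. Even elements preserve both summands and act on $\clk$ by $\Theta_0$, while odd elements exchange the summands.

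So $\widehat U_0=(\id\ot\widehat\Theta)(U_0)$ maps $\clh\ot\clk'$ unitarily onto $\clh\ot\clk$. By (\ref{impl}), the unitary
\[
\widehat U_0^{\,*}U':\clh\ot\clk\to\clh\ot\clk'
\]
commutes with $\cla\ot1$. It also commutes with $D\ot1$. By Lemma \ref{irred} it equals $1\ot y$ for a unitary $y:\clk\to\clk'$. That is,
\[
U'=\widehat U_0(1\ot y).
\]

The operators $v_{ij}=\widehat\Theta(u_{ij})y$ are the coefficients of $U'$ on a spin $\frac12$ subspace, so they belong to $\clq$. The matrix $v$ is unitary. So is $F\bar vF^{-1}=y^*\widehat\Theta(u)|_{\IC^2\ot\clk}$. Hence there is a $*$-homomorphism $\Psi:A_u(F)\to\clq$ with $\Psi(w_{ij})=v_{ij}$. Evaluating it on alternating words, we find
\[
\Psi(x)=\Theta_0(x)\ \text{ for even }x,\qquad\Psi(xz)=\widehat\Theta(x)y\ \text{ for odd }x.
\]
The second formula says that $(\id\ot\Psi)(U_1)=U'$. If $c=\infty$, the first shows that $\epsilon'$ commutes with the $\Psi(w_{ij}w_{kl}^*)$, so $\Psi$ extends to $\clb_\infty$ by $\epsilon\mapsto\epsilon'$. In all cases $(\id\ot\Psi)(\widetilde U)=U$.

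The coefficients of $\widetilde U$ include the $w_{ij}$, and also the $\epsilon w_{ij}$ when $c=\infty$. So they generate $\clb_c$. It follows that $\Psi$ is unique and respects coproducts. This proves universality.

The algebra $QISO^+(D)$ is the image of $G_c$ in $\clb_c$. The map $G_c\to\clb_c$ is injective, as one sees by composing it with the morphism $w\mapsto u$ (and $\epsilon\mapsto\epsilon$) into $SU_\mu(2)$, respectively $SU_\mu(2)\ot C(\IZ_2)$.

Finally, suppose that $U$ commutes with $\gamma$ and $c=\infty$. Since $U'$ commutes with $\gamma$, so does $\cls(\epsilon')$. But $S$ anticommutes with $\gamma$, so $\epsilon'=1$ and $U=(\id\ot\Psi)(U_1)$. For $c<\infty$ there is nothing more to prove.
\end{proof}

\begin{rmrk}\rm
Let $c<\infty$. In \cite[Subsection 3.4]{BG2}, $\widetilde{QISO^+}(D)$ is described as generated by two $2\times2$ matrices $(q_{ij})$ and $(r_{ij})$ together with $SO_\mu(3)$, subject to infinitely many undetermined relations. Theorem \ref{exist} shows that both matrices equal $w$, and that all relations follow from the unitarity of $w$ and $F\bar wF^{-1}$. Moreover $\alpha_{U_1}=\alpha_{U_0}$ on finite rank operators built from $\clw$. Hence $\widetilde{QISO^+_R}(D)\cong A_u(F)$ for the volume form used in \cite{BG2}: every orientation preserving isometric action preserves that volume form automatically.
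\end{rmrk}

\end{document}
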